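\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[A Sharp Criterion for Transverse Potentials]{A Sharp Criterion for H\"older Transverse Potentials of Non-Uniformly Expanding Skew Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

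\begin{document}

\begin{abstract}
We ask when an equilibrium state of a non-uniformly expanding skew product projects to the equilibrium state of a H\"older potential on the base. Hemenway proved this for almost constant potentials. We prove it under a fiberwise gap condition, with no bound on the H\"older constant. For positively expansive skew products with circle fibers we prove converses. The gap is necessary for a generic potential to have a H\"older transverse potential. For products and for a class of intermittent skew products, it characterizes the H\"older Gibbs property of the projection among all potentials with a spectral gap. In particular, a spectral gap on the total space is not sufficient, and we find the optimal bound on the oscillation of the potential.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Consider a Lipschitz skew product $F(x,y)=(fx,g_xy)$ on the product of two closed connected Riemannian manifolds $X$ and $Y$, whose fiber maps are coverings of degree $d$ as in Section~\ref{sec:dyn}. A potential $\varphi\in C^\alpha=C^\alpha(X\times Y)$, $0<\alpha\le1$, gives fiberwise transfer operators
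\[
\LL_x\psi(y)=\sum_{\bar y\in g_x^{-1}y}e^{\varphi(x,\bar y)}\psi(\bar y),\qquad \LL_x^n=\LL_{f^{n-1}x}\circ\cdots\circ\LL_x .
\]
When $f$ is a covering, it also gives the Ruelle operator $\LL_\varphi$ of $F$. The \emph{transverse measure} of a measure $\mu$ on $X\times Y$ is its projection $\hat\mu$ to $X$.

For uniformly expanding fibers, Denker and Gordin \cite{DG} showed that the transverse measure of an equilibrium state is a Gibbs measure for a H\"older potential. Hemenway \cite[Theorem A]{H} extended this to non-uniformly expanding fibers of Castro--Varandas type \cite{CV} over an expanding base. In that setting at most $q<d$ inverse branches of $g_x$ fail to contract, and these have Lipschitz constant $L$ close to $1$. As in \cite{PK,Pi}, the transverse potential is
\begin{equation}\label{eq:Phi}
\Phi(x)=\lim_{n\to\infty}\log\frac{\langle\LL_x^{n+1}\one,\sigma\rangle}{\langle\LL_{fx}^{n}\one,\sigma\rangle},
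\end{equation}
where $\sigma$ is a probability measure on $Y$. Hemenway's theorem requires both the oscillation and the H\"older constant of $\varphi$ to be small.

Our aim is to find the true range of that theorem. We replace its hypotheses by a \emph{gap condition} \eqref{G}, stated in Section~\ref{sec:gap}. It asks that the inverse branches of some iterate contract in a weighted $s$-th mean, uniformly over the base.

\begin{main}\label{thm:A}
Let $f$ be any Lipschitz map, and let $\varphi\in C^\alpha$ satisfy \eqref{G} with exponent $s>0$.
\begin{enumerate}
\item The limit \eqref{eq:Phi} exists, does not depend on $\sigma$, and is H\"older continuous.
\item Exactly one family of probability measures $\nu_x$ on $Y$ satisfies $\LL_x^*\nu_{fx}=e^{\Phi(x)}\nu_x$. The map $x\mapsto\nu_x$ is H\"older in the Wasserstein metric.
\item Suppose that $f$ is uniformly expanding, and let $\hat h,\hat\nu$ be the normalized eigendata of $\LL_\Phi$. Then $\LL_\varphi$ has the eigenmeasure $\nu=\int\nu_x\,d\hat\nu$ and a positive continuous eigenfunction $h$, both with eigenvalue $e^{P(\Phi)}$. The measure $\mu=h\nu$ has transverse measure $\hat h\hat\nu$ and conditional measures $\mu_x=\frac{h(x,\cdot)}{\hat h(x)}\nu_x$.
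\item If $s\ge\dim Y$, then $P(\varphi)=P(\Phi)$, and $\mu\mapsto\hat\mu$ is a bijection from the equilibrium states of $\varphi$ to those of $\Phi$. In the situation of \textup{(3)}, $h\nu$ is then the unique equilibrium state.
\end{enumerate}
\end{main}

The hypotheses of \cite{H} imply \eqref{G} with $s=\alpha$. Under them, \cite{CV} identifies $h\nu$ as the equilibrium state and the eigenvalue as $e^{P(\varphi)}$. So parts (1)--(3) contain \cite[Theorem A]{H}.

Our main results are converses. Call $F$ a \emph{circle skew product} if $f$ is uniformly expanding, $Y=\RR/\ZZ$, the derivative $g_x'(y)$ is positive and jointly continuous, and $F$ is positively expansive. For such maps, Lemma~\ref{lem:circle} shows that \eqref{G} is equivalent to the following condition, which in turn gives all of Theorem~\ref{thm:A}:
\begin{equation}\tag{H}\label{H}
\text{for some $n\ge1$ and all $x\in X$,}\qquad \max_y e^{S_n\varphi(x,y)}<\min_y\LL_x^n\one(y).
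\end{equation}
Call $F$ \emph{intermittent} if $f$ is uniformly expanding, $Y=\RR/\ZZ$, $d\ge2$, $g_x(0)=0$ for all $x$, and the fiber maps contract nowhere and expand uniformly outside every neighborhood of $X\times\{0\}$. In that case let $P_0(\varphi)$ be the pressure of $\varphi(\cdot,0)$ for $f$.

\begin{main}\label{thm:B}
Let $F$ be a circle skew product and $\varphi\in C^\alpha$. Assume one of the following.
\begin{enumerate}
\item[(a)] The map $g_x=g$ does not depend on $x$.
\item[(b)] $F$ is intermittent, $g_x(y)=y(1+a(x)|y|^{p(x)})$ near $X\times\{0\}$ with $a$ and $p$ positive and Lipschitz, and $\alpha(1+\min p)>\max p$.
\end{enumerate}
Suppose that $\LL_\varphi$ has a positive eigenfunction in $C^\alpha$, and let $\mu$ be an equilibrium state of $\varphi$. Then $\hat\mu$ is the equilibrium state of some H\"older potential if and only if \eqref{H} holds.

If $F$ is intermittent, such an eigenfunction exists whenever $P(\varphi)>P_0(\varphi)$.
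\end{main}

If $P(\varphi)=P_0(\varphi)$, then the equilibrium state of $\varphi(\cdot,0)$, placed on $X\times\{0\}$, is an equilibrium state of $\varphi$. For intermittent maps, Theorem~\ref{thm:B} thus accounts for every potential in $C^\alpha$. For example, take $g_x(y)=y(1+|2y|^{p(x)})$ for $|y|\le\frac12$. The theorem covers all H\"older potentials if $p$ is constant, and all Lipschitz potentials if $\max p-\min p<1$.

Theorem~\ref{thm:B} is false for general circle skew products, as Example~\ref{ex:srb} shows. A generic converse nevertheless holds for all of them.

\begin{main}\label{thm:C}
Let $F$ be any circle skew product, and fix $\alpha$ and $\sigma$. The set of $\varphi\in C^\alpha$ for which the limit \eqref{eq:Phi} exists everywhere and is H\"older is the union of the open set defined by \eqref{H} and a meager set.
\end{main}

These results give explicit ranges of validity. Let $V=\max_x\osc\varphi(x,\cdot)$, where $\osc=\max-\min$. Condition (A) of Section~\ref{sec:gap} is the fiberwise form of the assumptions made on $F$ in \cite{H}.

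\begin{main}\label{thm:D}
In each of the following cases, \eqref{G} holds with $s\ge\dim Y$, whatever the H\"older constant of $\varphi$.
\begin{enumerate}
\item $F$ satisfies \textup{(A)}, $V<\log(d/q)$, and $L\le L_0$, where $L_0>1$ depends only on $V,d,q,\gamma$ and $\dim Y$.
\item $F$ is intermittent and $V\le\log d$.
\item $f$ is uniformly expanding, $g_x(y)=y+y^{1+p(x)}\bmod1$ for $0\le y<1$ with $p>0$ Lipschitz, and $\varphi$ is any H\"older function on $X\times\RR/\ZZ$.
\end{enumerate}
The bounds on $V$ are optimal. For every $d\ge2$ and $t>\log d$, there are a $C^\infty$ intermittent product on $\mathbb T^2$ and a $C^\infty$ potential with $\osc\varphi=t$ for which $\LL_\varphi$ has a spectral gap and the equilibrium state $\mu$ is unique, but $\hat\mu$ is not the equilibrium state of any H\"older potential.
\end{main}

The system in (3) is the Manneville--Pomeau example of \cite{H}, so no smallness assumption is needed there. It matters that $\varphi$ is continuous on the circle, since H\"older potentials on the interval do have phase transitions \cite{CRL}. We do not prove a converse when $\dim Y\ge2$. For circle skew products outside (a) and (b), we prove only the generic one.

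Fiberwise Ruelle--Perron--Frobenius theorems for almost every base point appear in \cite{SSV,AFGV}, and \eqref{H} is a uniform version of the contracting potential condition of \cite{AFGV}. Climenhaga and Hemenway \cite{CH} derive H\"older dependence of nonstationary eigendata from uniform cone conditions. Hemenway and Tu \cite{HT} prove a relative variational principle for expanding fibers and $\varphi=0$. Spectral gaps on the total space of intermittent skew products are studied by Bomfim and Carneiro \cite{BC}. Our proof of Theorem~\ref{thm:A} combines the good and bad branches of \cite{VV,H} with a coupling estimate in the spirit of \cite{HM,Kl}. The principle that a hidden phase transition can destroy the Gibbs property of a factor comes from statistical mechanics \cite{EFS,Ku}; see \cite{BV} for the complementary criterion for functions of Markov chains. Theorem~\ref{thm:B} shows that in our setting the loss is unavoidable, even at the critical point.

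Section~\ref{sec:setting} introduces the gap condition. Sections~\ref{sec:pot} and~\ref{sec:eq} prove Theorem~\ref{thm:A}. Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:nec}, \ref{sec:gen} and~\ref{sec:ex}, respectively.

\section{Skew Products with a Fiberwise Gap}\label{sec:setting}

\subsection{Standing Assumptions}\label{sec:dyn}
We assume that $F$ is Lipschitz and that $(x,y)\mapsto(x,g_xy)$ is a local homeomorphism with locally Lipschitz inverses. It is then a covering, of degree $d$. We allow $X$ to be a point, except when $f$ is assumed to be expanding. Write $g_x^n=g_{f^{n-1}x}\circ\dots\circ g_x$ and $S_n\varphi=\sum_{k<n}\varphi\circ F^k$. Let $|\cdot|_\beta$ be the H\"older seminorm and $\|\cdot\|_\beta=\|\cdot\|_\infty+|\cdot|_\beta$. The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line. They, and all terms $o(n)$, are uniform over the points involved.

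Pairing preimages by lifting geodesics gives, for $0<\beta\le\alpha$,
\begin{equation}\label{eq:basic}
\|\LL_x\psi\|_\beta\le C\|\psi\|_\beta,\qquad \|\LL_x\psi-\LL_{x'}\psi\|_\infty\le C\dist(x,x')^\beta\|\psi\|_\beta .
\end{equation}
Put $m_n(x)=\min\LL_x^n\one$ and $M_n(x)=\max\LL_x^n\one$. Then $m_{j+k}(x)\ge m_j(x)m_k(f^jx)$.

\subsection{The Gap Condition}\label{sec:gap}
Let
\[
\ell_n(x,y)=\limsup_{u,v\to y,\ u\ne v}\frac{\dist(u,v)}{\dist(g_x^nu,g_x^nv)},
\]
and let $\ell_n(x,\bar c)$ be its supremum along a path $\bar c$ in $Y$. Geodesics are always minimizing and may be constant. We say that $\varphi$ satisfies \eqref{G} \emph{with exponent} $s>0$ if there are $N\ge1$ and $\rho<1$ such that, for every $x$ and every geodesic in $Y$,
\begin{equation}\tag{G}\label{G}
\sum_{\bar c}e^{S_N\varphi(x,\bar c(0))}\,\ell_N(x,\bar c)^s\le\rho\,m_N(x),
\end{equation}
where $\bar c$ runs over the $d^N$ lifts of the geodesic under $g_x^N$.

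For $1\le q<d$, $L\ge1$ and $\gamma>1$, consider the following condition.
\begin{enumerate}
\item[(A)] For every $x$ and every geodesic, all lifts under $g_x$ have $\ell_1(x,\bar c)\le L$, and all but at most $q$ of them have $\ell_1(x,\bar c)\le\gamma^{-1}$.
\end{enumerate}
Assumptions (A1) and (A2) of \cite{H} imply (A): the non-expanding region is covered there by $q$ sets, each meeting at most one lift. Under (A), condition \eqref{G} holds with $N=1$ as soon as
\begin{equation}\label{eq:onestep}
e^{V}\big(qL^s+(d-q)\gamma^{-s}\big)<d .
\end{equation}
For $s=\alpha$, this inequality is among the hypotheses of \cite{H}.

\subsection{Circle Fibers}\label{sec:circle}
Let $F$ be a circle skew product or an intermittent one, and let $\gamma_f>1$ be the local expansion rate of $f$. Intermittency means precisely that $\ell_1\le1$, and that $\sup\ell_1<1$ off each neighborhood of $X\times\{0\}$. Arcs in the fibers then grow until they are long, so $F$ is positively expansive in this case too. A positively expansive covering is expanding in a compatible metric \cite{Re}. This gives two standard facts; see \cite[Chapter 4]{PU}.
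\begin{enumerate}
\item[(E1)] The lifts under $F^n$ of paths of bounded length have diameters tending to $0$ uniformly. Hence the Birkhoff sums $S_j\psi$, $j\le n$, of a continuous function vary by $o(n)$ on each such lift.
\item[(E2)] $\LL_\varphi^n\one=e^{nP(\varphi)+o(n)}$.
\end{enumerate}
By (E1), we have $d\ge2$ and $M_n\le e^{o(n)}m_n$, and a given arc is mapped onto $Y$ by every $g_x^k$ once $k$ is large. Call $x,x'\in X$ \emph{$n$-close} if they are joined by a lift under $f^n$ of a path of length at most $2\diam X$. For any $b\in X$, every point is $n$-close to a point of $f^{-n}b$. Lifting horizontal paths matches the fibers over $n$-close points. Under this matching, $e^{S_n\varphi}$ and $m_n$ change by factors $e^{o(n)}$. For circle skew products, so does $\ell_n=1/(g^n_x)'$.

\begin{lemma}\label{lem:circle}
Let $F$ be a circle skew product. If $t\ge0$ and
\begin{equation}\label{eq:crit}
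e^{S_n\varphi(x,y)}\ell_n(x,y)^t\le e^{-cn+o(n)}m_n(x)\quad\text{for all }x,y,
\end{equation}
then \eqref{G} holds with exponent $t+1$. Moreover, \eqref{H} implies \eqref{G} with exponent $1$, and \eqref{G} with any exponent implies \eqref{H}.
\end{lemma}

\begin{proof}
Extend a geodesic to a loop of length $1$. The lifts of this loop have total length $1$, so (E1) gives $\sum_{\bar c}\ell_n(x,\bar c)\le e^{o(n)}$. This and (E1) prove the first claim. By compactness and supermultiplicativity, \eqref{H} implies \eqref{eq:crit} with $t=0$.

If \eqref{G} holds, then $M_k\le Rm_k$ by Lemma~\ref{lem:ratio} below. Since $d\ge2$, this gives $e^{\varphi(f^kx,y)}\LL_x^k\one(y)\le\theta\,\LL_x^{k+1}\one(g_{f^kx}y)$. Multiplying along an orbit yields $e^{S_n\varphi(x,y)}\le R\theta^nm_n(x)$, and \eqref{H} follows.
\end{proof}

\begin{lemma}\label{lem:inter}
Let $F$ be intermittent and $\eps>0$. For all large $s$, the lifts of any geodesic satisfy
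\[
\sum_{\bar c}e^{S_n\varphi(x,\bar c(0))}\ell_n(x,\bar c)^s\le Ce^{S_n\varphi(x,0)+\eps n}.
\]
Hence \eqref{G} holds for all large $s$ if $e^{S_n\varphi(x,0)}\le e^{-cn+o(n)}m_n(x)$.
\end{lemma}

\begin{proof}
For small $r$, every $g_x$ maps $[-r,r]$ injectively onto an arc shorter than $\frac12$. A geodesic meets that arc in a connected set, so at most one of its lifts meets $[-r,r]$. Thus (A) holds with $L=q=1$. Lifts of geodesics are again geodesics, up to parametrization. So for large $s$,
\[
\sum_{\bar c}\prod_{k<n}\ell_1(f^kx,g_x^k\bar c)^{s/2}\le\big(1+(d-1)\gamma^{-s/2}\big)^n\le e^{\eps n/2}.
\]
A sufficiently short arc $I$ either lies in the set where $\varphi(x,y)\le\varphi(x,0)+\eps/2$ or stays a definite distance from $0$. For large $s$, both cases give $e^{\varphi(x,y)}\ell_1(x,I)^{s/2}\le e^{\varphi(x,0)+\eps/2}$ for $y\in I$. By (E1), this applies to all but boundedly many of the arcs $g_x^k\bar c$.
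\end{proof}

\section{The Transverse Potential}\label{sec:pot}

In this section and the next we assume \eqref{G} and put $\beta=\min(\alpha,s)$. By \eqref{eq:basic}, it suffices to prove Lemma~\ref{lem:ratio} and Proposition~\ref{prop:mix} for $F^N$ and $S_N\varphi$. So in their proofs we take $N=1$.

\subsection{Bounded Ratios}
Fix $x$, $n$, and $y,y'\in Y$. Lift a geodesic from $y$ to $y'$ under $g_{f^{n-1}x}$. This pairs the preimages of $y$ with those of $y'$, and we label each pair by the value of $\ell_1$ on its lift. Repeating the construction gives $d^n$ paired branches $w$. Let $(y_k^w,y_k'^w)$ be the pair reached after $k$ steps, and let $r_k(w)$ be the product of the first $k$ labels. Then $\dist(y_k^w,y_k'^w)\le r_k(w)\dist(y,y')$. Put $S(w)=S_n\varphi(x,y_n^w)$, $S'(w)=S_n\varphi(x,y_n'^w)$, and $R_j=M_j(x)/m_j(x)$. Applying \eqref{G} $k$ times gives
\begin{equation}\label{eq:moment}
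\sum_we^{S(w)}r_k(w)^s\le\rho^km_k(f^{n-k}x)M_{n-k}(x)\le\rho^kR_{n-k}\,m_n(x).
\end{equation}

\begin{lemma}\label{lem:ratio}
There is $R$ such that $M_n(x)\le R\,m_n(x)$ for all $n$ and $x$.
\end{lemma}

\begin{proof}
Choose $\kappa<1$ with $\rho\kappa^{-s}<1$, and then $A$ with $A^{-s}\sum_{k\ge1}(\rho\kappa^{-s})^k\le\frac12$. Let $y$ maximize and $y'$ minimize $\LL_x^n\one$. If $r_k(w)<A\kappa^k$ for all $1\le k\le n$, then $|S(w)-S'(w)|\le C$. So these branches contribute at most $e^Cm_n(x)$ to $M_n(x)$. The others are estimated by \eqref{eq:moment} and Markov's inequality. We get
\[
R_n\le e^C+A^{-s}\sum_{k=1}^n(\rho\kappa^{-s})^kR_{n-k},
\]
and induction gives $R_n\le2e^C$.
\end{proof}

\subsection{Fiber Measures}

\begin{proposition}\label{prop:mix}
We have $\|\LL_x^n\one\|_\beta\le Cm_n(x)$. There are $\tau<1$ and probability measures $\nu_x$ such that
\[
\|\LL_x^n\psi-\nu_x(\psi)\LL_x^n\one\|_\beta\le C\tau^nm_n(x)\|\psi\|_\beta\qquad\text{for all }\psi\in C^\beta(Y).
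\]
\end{proposition}

\begin{proof}
Let $Z=\LL_x^n\one(y)$ and $p_w=e^{S(w)}/Z$, and define $Z'$ and $p'_w$ from $y'$ in the same way. Write $E$ for expectation under $p$, and put $\delta=\dist(y,y')^\beta$ and $\rho_1=\rho^{\beta/s}$. By \eqref{eq:moment}, Lemma~\ref{lem:ratio} and Jensen's inequality, $E\,r_k^\beta\le R\rho_1^k$. Hence $E|S-S'|\le C\delta$, and $\log(Z'/Z)=\log Ee^{S'-S}\ge-C\delta$. Exchanging $y$ and $y'$ gives $|\log(Z'/Z)|\le C\delta$, which proves the first claim. It also gives
\[
\sum_w\min(p_w,p_w')\ge Ee^{-|\log(p'/p)|}\ge e^{-C\delta}.
\]

For $k\le n$, consider the Markov operator $P_{n,k}\psi=\LL^k_{f^{n-k}x}(\psi\,\LL_x^{n-k}\one)/\LL_x^n\one$. Since $P_{n,k}\psi(y)=\sum_wp_w\psi(y_k^w)$,
\[
|P_{n,k}\psi(y)-P_{n,k}\psi(y')|\le R\rho_1^k\,\delta\,|\psi|_\beta+(1-e^{-C\delta})\osc\psi .
\]
Therefore
\[
|P_{n,k}\psi|_\beta\le R\rho_1^k|\psi|_\beta+C\osc\psi,\qquad \osc P_{n,k}\psi\le C\rho_1^k|\psi|_\beta+(1-c)\osc\psi .
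\]
Choose $\eps=c/2C$ and then $k$ large. Then every $P_{n,k}$ contracts the seminorm $\osc+\,\eps|\cdot|_\beta$ by the factor $1-c/2$. Now $\LL_x^{jk}\psi/\LL_x^{jk}\one=P_{jk,k}\cdots P_{2k,k}P_{k,k}\psi$, and these functions have nested ranges. So they converge exponentially fast in $C^\beta$ to a constant $\nu_x(\psi)$. This functional is positive and normalized, hence a probability measure. The estimate follows for multiples of $k$, and \eqref{eq:basic} extends it to all $n$.
\end{proof}

\subsection{Existence and Regularity of $\Phi$}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(1)} and \textup{(2)}]
By Proposition~\ref{prop:mix}, $\langle\LL_x^n\psi,\sigma_n\rangle/\langle\LL_x^n\one,\sigma_n\rangle\to\nu_x(\psi)$ for any probability measures $\sigma_n$. Hence the limit \eqref{eq:Phi} equals $\log\nu_{fx}(\LL_x\one)$, and $\LL_x^*\nu_{fx}=e^{\Phi(x)}\nu_x$. If $\nu_x'$ is another such family, taking $\sigma_n=\nu'_{f^nx}$ shows that $\nu_x'=\nu_x$.

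Fix $x,x'$ and write $x_k=f^kx$, $x_k'=f^kx'$. Put $u_k=\LL_x^k\one$, $\psi_k=\LL_x^k(\psi-\nu_x(\psi))$, and $a_k=\nu_{x_k'}(\psi_k)/\nu_{x_k'}(u_k)$. Then $a_0=\nu_{x'}(\psi)-\nu_x(\psi)$ and $a_k\to0$. Moreover,
\[
a_k=\frac{\nu_{x'_{k+1}}(\LL_{x_k'}\psi_k)}{\nu_{x'_{k+1}}(\LL_{x_k'}u_k)},\qquad a_{k+1}=\frac{\nu_{x'_{k+1}}(\LL_{x_k}\psi_k)}{\nu_{x'_{k+1}}(\LL_{x_k}u_k)} .
\]
Both denominators are at least $c\,m_k(x)$. So \eqref{eq:basic} and Proposition~\ref{prop:mix} give $|a_{k+1}-a_k|\le C\tau^k\dist(x_k,x_k')^\beta\|\psi\|_\beta$. Summing over $k$,
\[
|\nu_x(\psi)-\nu_{x'}(\psi)|\le C\|\psi\|_\beta\dist(x,x')^{\beta'}
\]
for any $\beta'\in(0,\beta]$ with $\tau\Lip(f)^{\beta'}<1$. By \eqref{eq:basic}, $\Phi(x)=\log\nu_{fx}(\LL_x\one)$ is also $\beta'$-H\"older.
\end{proof}

\section{Conditional Measures and the Variational Principle}\label{sec:eq}

\subsection{Lifting Invariant Measures}
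Let $(\tilde X,\tilde f)$ be the natural extension of $f$, with points $\bx=(x_k)_{k\in\ZZ}$, and let $\tilde F(\bx,y)=(\tilde f\bx,g_{x_0}y)$. We identify invariant measures of $f$ and $F$ with their unique invariant lifts to $\tilde X$ and $\tilde X\times Y$. This preserves entropy and ergodicity. All entropies are finite because $F$ is Lipschitz.

Put $\bar\LL_x=e^{-\Phi(x)}\LL_x$. Since $\nu_{f^nx}(\bar\LL_x^n\one)=1$, we have $m_n\le e^{S_n\Phi}\le M_n$. Apply Proposition~\ref{prop:mix} to $\bar\LL_{x_{-n-1}}\one-\one$, which has mean zero. It shows that $h_\bx=\lim_n\bar\LL^n_{x_{-n}}\one$ exists in $C^\beta$, uniformly in $\bx$ and at an exponential rate. Moreover,
\[
R^{-1}\le h_\bx\le R,\qquad \nu_{x_0}(h_\bx)=1,\qquad \bar\LL_{x_0}h_\bx=h_{\tilde f\bx}.
\]
Thus the function $J(\bx,y)=e^{\varphi(x_0,y)-\Phi(x_0)}h_\bx(y)/h_{\tilde f\bx}(g_{x_0}y)$ sums to $1$ over the $\tilde F$-preimages of any point. Let $Q$ be the transfer operator of $\tilde F$ with weight $J$.

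For an $f$-invariant measure $\eta$, define $m_\eta=\int h_\bx\nu_{x_0}\,d\eta(\bx)$. Then $Q^*m_\eta=m_\eta$, so $m_\eta$ is invariant. It is the only $Q^*$-fixed measure over $\eta$. Indeed, if $\psi$ is continuous and uniformly $\beta$-H\"older in $y$, then Proposition~\ref{prop:mix} gives $Q^n\psi(\tilde f^n\bx,y)=\nu_{x_0}(h_\bx\psi(\bx,\cdot))+O(\tau^n)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(3)}]
The relation $\LL_x^*\nu_{fx}=e^{\Phi(x)}\nu_x$ gives $\LL_\varphi^*\nu=e^{P(\Phi)}\nu$. Let $\mathbb P_x$ be the law of the backward Markov chain started at $x$, with transition probabilities $e^{\Phi(\bar x)-P(\Phi)}\hat h(\bar x)/\hat h(f\bar x)$. These are the conditional measures, given $x_0$, of the lift of $\eta=\hat h\hat\nu$. Regarding $\hat h$ as a function on $X\times Y$, we have
\[
e^{-nP(\Phi)}\LL_\varphi^n\hat h(x,\cdot)=\hat h(x)\int\bar\LL^n_{x_{-n}}\one\,d\mathbb P_x\ \longrightarrow\ \hat h(x)\int h_\bx\,d\mathbb P_x=:h(x,\cdot)
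\]
uniformly. So $h$ is a positive continuous eigenfunction, and $\nu_x(h(x,\cdot))=\hat h(x)$. Also, $m_\eta$ projects to $\int\mu_x\,d\eta=h\nu$.
\end{proof}

\subsection{Entropy}
For an invariant measure $m$ of $\tilde F$, let $J_m(z)$ be the conditional probability of $z$ given $\tilde Fz$. Put $H(m)=-\int\log J_m\,dm$. The next lemma is a crude fibered form of the folding entropy inequality \cite{Liu}.

\begin{lemma}\label{lem:entropy}
If $m$ projects to $\eta$, then $h_m(F)-h_\eta(f)\ge H(m)$. If $m$ is ergodic and $\chi=\lim\frac1n\int\log\ell_n\,dm$, then $h_m(F)-h_\eta(f)\le H(m)+\chi^+\dim Y$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the Borel $\sigma$-algebra of $\tilde X\times Y$, and $\mathcal X$ the one generated by $\bx$. Put $D=\dim Y$. Dyadic cubes in charts give refining partitions $\xi_j$ of $Y$ of diameter at most $C2^{-j}$, such that a set of diameter $t2^{-j}$ meets at most $C\max(1,t)^D$ elements. By the Abramov--Rokhlin formula and the relative Kolmogorov--Sinai theorem \cite{KL},
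\[
n\big(h_m(F)-h_\eta(f)\big)=\lim_jH_m\Big(\xi_j\,\Big|\,\mathcal X\vee\bigvee_{k\ge1}\tilde F^{-nk}\xi_j\Big).
\]
For $n=1$ and large $j$, the conditional entropy is at least $H_m(\xi_j\,|\,\tilde F^{-1}\mathcal B)=H(m)$.

For the upper bound, let $\xi$ be a finite partition of $Y$ of small diameter, less than $\delta$. Let $\ell_n^\delta(x,y)$ be the supremum, over $u,v\in B(y,\delta)$, of the ratio that defines $\ell_n$. The conditional entropy above is at most
\[
H_m(\xi\,|\,\mathcal X\vee\tilde F^{-n}\xi_j)+H_m(\xi_j\,|\,\mathcal X\vee\tilde F^{-n}\xi_j\vee\xi).
\]
The first term tends to $H_m(\xi\,|\,\tilde F^{-n}\mathcal B)\le nH(m)$. In the second, the conditioning atom through $(\bx,y)$ has diameter at most $C2^{-j}\ell_n^\delta(x_0,y)$. So this term is at most $C+D\int\log^+\ell_n^\delta\,dm$, with $C$ independent of $n$. Let $\delta\to0$, divide by $n$, and apply Kingman's theorem.
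\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(4)}]
For $m$ over $\eta$, put
\[
K(m)=\int\log\frac{J_m}{J}\,dm=\int\Phi\,d\eta-H(m)-\int\varphi\,dm .
\]
By Jensen's inequality, $K(m)\ge0$. Equality holds exactly when $Q^*m=m$, that is, when $m=m_\eta$. For multiples $n$ of $N$, condition \eqref{G} for constant geodesics gives $Q^n(\ell_n^s)\le R^2\rho^{n/N}$. Jensen's inequality for $\tilde F^n$ then gives
\[
s\int\log\ell_n\,dm-nK(m)\le\log\int Q^n(\ell_n^s)\,dm\le2\log R+\frac nN\log\rho .
\]
So for ergodic $m$ we have $s\chi\le K(m)-c$, where $c=-\frac1N\log\rho$. Since $s\ge\dim Y$, Lemma~\ref{lem:entropy} yields
\[
h_m(F)+\int\varphi\,dm\le h_\eta(f)+\int\Phi\,d\eta-\min(K(m),c).
\]
Entropy and the map $\eta\mapsto m_\eta$ commute with integrals of invariant measures. By ergodic decomposition, every invariant $m$ over $\eta$ therefore satisfies $h_m(F)+\int\varphi\,dm\le h_\eta(f)+\int\Phi\,d\eta$, and equality forces $m=m_\eta$. Equality does hold for $m_\eta$, by the lower bound in Lemma~\ref{lem:entropy}. Maximizing over $\eta$ proves (4).
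\end{proof}

\section{Necessity of the Gap}\label{sec:nec}

We now prove Theorem~\ref{thm:B}. The sufficiency of \eqref{H} follows from Lemma~\ref{lem:circle} and Theorem~\ref{thm:A}. For the converse, suppose that $\hat\mu$ is the equilibrium state of a H\"older potential $\Psi$.

\subsection{Normalization}
We may assume that $\LL_\Psi\one=\one$ and $\LL_\Psi^*\hat\mu=\hat\mu$. Let $h\in C^\alpha$ be a positive eigenfunction of $\LL_\varphi$. By (E2), its eigenvalue is $e^{P(\varphi)}$. Define
\[
\varphi_1=\varphi+\log h-\log h\circ F-P(\varphi),\qquad \varphi_2(x,y)=\varphi_1(x,y)-\Psi(x).
\]
Then $\varphi_2$ is H\"older, and it is $\alpha$-H\"older in $y$ uniformly in $x$. Let $\KK_x$ be its fiberwise operators. Since $\LL_{\varphi_1}\one=\one$, there is $c_0>0$ such that
\begin{equation}\label{eq:omit}
\sum_{z\in E}e^{\varphi_1(z)}\le e^{-c_0}\quad\text{for every proper subset $E$ of a set $F^{-1}(x,y)$.}
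\end{equation}

By positive expansivity, $h_\mu(F)$ is the conditional entropy of a point given its image. As $h_\mu(F)+\int\varphi_1\,d\mu=0$, the equality case of Jensen's inequality gives $\LL_{\varphi_1}^*\mu=\mu$. Disintegrate $\mu=\int\mu_x\,d\hat\mu$. For continuous $\psi$,
\[
\int\psi\,d\mu=\int\sum_{\bar x\in f^{-1}x}e^{\Psi(\bar x)}\mu_x\big(\KK_{\bar x}\psi(\bar x,\cdot)\big)\,d\hat\mu(x)=\int\mu_{fx}\big(\KK_x\psi(x,\cdot)\big)\,d\hat\mu(x).
\]
So $\KK_x^*\mu_{fx}=\mu_x$ almost everywhere. The map $f$ sends $\hat\mu$-null sets to null sets. Hence, for $\hat\mu$-almost every $b$, the probability measures $\mu_x$ satisfy
\begin{equation}\label{eq:conf}
\KK_x^*\mu_{fx}=\mu_x\qquad\text{for all }x\in\bigcup_{n\ge1}f^{-n}b .
\end{equation}
In particular, $\mu_b(\KK_x^n\one)=1$ for $x\in f^{-n}b$. By (E1), $\KK_x^n\one=e^{o(n)}$ for all $x$, and therefore
\begin{equation}\label{eq:compare}
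S_n\varphi_2(x,y)=S_n\varphi(x,y)-\log m_n(x)+o(n).
\end{equation}
It remains to show that $S_n\varphi_2$ tends to $-\infty$ at a uniform linear rate.

\subsection{Products}
Assume (a). We will average the identity $\mu_b(\KK_x^n\one)=1$ over $x$ against a \emph{signed} measure of mass $1$. It is chosen so that every fiber orbit keeps a positive weight, while the weight of one chosen orbit grows exponentially.

For a function $H$ on $\{0,1\}^k$, let $\var_iH$ be the largest change in $H$ caused by altering coordinates of index at least $i$. Let $\Delta_jH$ be the following function of $\omega_{j+1},\dots,\omega_k$:
\[
\Delta_jH=H(0,\dots,0,1,\omega_{j+1},\dots,\omega_k)-H(0,\dots,0,0,\omega_{j+1},\dots,\omega_k).
\]

\begin{lemma}\label{lem:signed}
Given $B>0$ and $\theta\in(0,1)$, there is $\eps>0$ with the following property for every $k$. Let $\zeta=((1+\eps)\delta_0-\eps\delta_1)^{\otimes k}$. If $|\Delta_jH|\le B$ for all $j$, and $\var_i\Delta_jH\le B\theta^{i-j}$ for all $i>j$, then
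\[
\int e^H\,d\zeta=e^{H(0)}\prod_{j=1}^k\big(1+\eps-\eps e^{d_j}\big),
\]
where all factors are positive and $|d_j-\Delta_jH(0)|\le1$.
\end{lemma}

\begin{proof}
Put $\eps_1=(1-\theta)/2$. Choose $\eps$ so that $t\mapsto\log(1+\eps-\eps e^t)$ is defined on $|t|\le B+1$, with Lipschitz constant at most $\eps_1/(B+1)$ there. Define recursively
\[
D_j=\Delta_j(H+G_1+\dots+G_{j-1}),\qquad G_j=\log(1+\eps-\eps e^{D_j}).
\]
We claim that $G_j$ is well defined and that $\var_iG_j\le\eps_1\theta^{i-j}$ for $i>j$. If this holds for all smaller indices, then $|D_j-\Delta_jH|\le\sum_{l<j}\eps_1\theta^{j-l}\le1$, and
\[
\var_iD_j\le B\theta^{i-j}+2\sum_{l<j}\eps_1\theta^{i-l}\le(B+1)\theta^{i-j}.
\]
This proves the claim. By induction, integrating $e^H$ over $\omega_1,\dots,\omega_j$ gives the value of $\exp(H+G_1+\dots+G_j)$ at $(0,\dots,0,\omega_{j+1},\dots,\omega_k)$. Take $j=k$, and put $d_l=D_l(0)$.
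\end{proof}

\begin{proof}[Proof of necessity in case \textup{(a)}]
Fix $b$ as in \eqref{eq:conf}, and let $\Lambda=\int\sum_{\bar y\in g^{-n}y}\delta_{\bar y}\,d\mu_b(y)$. This measure does not depend on $x$, and
\begin{equation}\label{eq:mixture}
\int e^{S_n\varphi_2(x,y)}\,d\Lambda(y)=1\qquad\text{for all }x\in f^{-n}b .
\end{equation}

We code $f^{-n}b$ by words. For each letter $e\in f^{-1}b$, fix a geodesic from $b$ to $e$. Put $x_\emptyset=b$, and let $x_{we}$ be the endpoint of the lift of that geodesic under $f^{|w|}$ that starts at $x_w$. Then $w\mapsto x_w$ is a bijection from the words of length $n$ to $f^{-n}b$, and $f$ deletes the first letter. Words with the same first $i$ letters give points at distance at most $C\gamma_f^{-i}$. Consequently, altering the letters in positions $\ge t$ changes the term $\varphi_2(f^ix_w,g^iy)$ by at most $C\theta^{t-i}$ for $i<t$. Altering the letters in positions $<t$ does not affect the terms with $i\ge t$. Let $C_1=C/(1-\theta)$, and fix $N$ with $c_0N/2\ge C_1+3$.

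Iterating \eqref{eq:omit} along a fixed orbit of $g$ gives $\sum_{\bar x\in f^{-N}x}e^{S_N\varphi_1(\bar x,y)}\le e^{-c_0N}$. On the other hand, $\sum_{\bar x\in f^{-N}x}e^{S_N\Psi(\bar x)}=1$. Hence
\begin{equation}\label{eq:cheap}
\min_{\bar x\in f^{-N}x}S_N\varphi_2(\bar x,y)\le-c_0N\qquad\text{for all }x,y.
\end{equation}

Let $n$ be a multiple of $N$, and suppose that $S_n\varphi_2(x_w,y^*)\ge-c_0n/4$. Cut $w$ into blocks of length $N$. Since $\varphi_2$ is bounded, at least $cn$ of the blocks contribute at least $-c_0N/2$ each to this Birkhoff sum. By \eqref{eq:cheap}, each such block has a replacement contributing at most $-c_0N$. Making that single replacement lowers the whole sum by at least $c_0N/2-C_1\ge3$.

Let $I$ be the half-open arc that starts at $y^*$ and is mapped bijectively onto $Y$ by $g^n$. Then $\Lambda(I)=1$. The effect of a replacement is a sum of geometrically decaying terms, each uniformly continuous in the fiber point. So by (E1) there is $n_0$, independent of $n$, such that any of these replacements made before position $n-n_0$ lowers $S_n\varphi_2(x_w,y)$ by at least $2$ for every $y\in I$.

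Number these blocks $1,\dots,k$ from left to right, so that $k\ge cn-n_0$. For $\omega\in\{0,1\}^k$, let $w(\omega)$ be obtained by replacing the blocks with $\omega_j=1$. Put $H_y(\omega)=S_n\varphi_2(x_{w(\omega)},y)$. For every $y\in Y$, the function $H_y$ satisfies the hypotheses of Lemma~\ref{lem:signed}, with constants independent of $n$, $w$ and $y$. Thus $\int e^{H_y}d\zeta>0$ for all $y$. For $y\in I$ we also have $d_j\le-1$ for all $j$. Integrating \eqref{eq:mixture} against $\zeta$ gives
\[
1=\iint e^{H_y}\,d\zeta\,d\Lambda(y)\ge e^{S_n\varphi_2(x_w,y^*)-o(n)}\big(1+\eps(1-e^{-1})\big)^{k}.
\]
So either $S_n\varphi_2(x_w,y^*)<-c_0n/4$ or $S_n\varphi_2(x_w,y^*)\le-cn+o(n)$. Every point of $X$ is $n$-close to some $x_w$, so \eqref{H} follows from \eqref{eq:compare}.
\end{proof}

\subsection{Intermittent Skew Products}
Assume (b), and write $p_-=\min p$ and $p_+=\max p$. Changing the base orbit now moves the fiber orbits, so the previous argument does not apply. We build a renewal sequence by repeatedly subtracting constants, as in Young's coupling \cite{Y}. We then show that it has exponential tails by a nonstationary version of Kendall's renewal theorem \cite{Ke}.

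Since $p_+-\alpha<\alpha p_-\le p_-$, we can fix $\kappa$ with $\max(0,p_+-\alpha)<\kappa<p_-$. Write $|y|=\dist(y,0)$.

\begin{lemma}\label{lem:cone}
There are $r,\delta>0$ and a set $\mathcal C\ni\one$ of positive continuous functions on $Y$ such that the following hold for all $\psi\in\mathcal C$ and $x,x'\in X$.
\begin{enumerate}
\item $|\log\psi(y)-\log\psi(\frac12)|\le C|y|^{-\kappa}$.
\item The function $\psi'=\KK_x\psi-\delta\psi(\frac12)$ lies in $\mathcal C$, and $\psi'(g_xu)\ge e^{\varphi_2(x,u)}\psi(u)$ for $|u|<r$.
\item $|\log\KK_x\psi-\log\KK_{x'}\psi|\le C\dist(x,x')^{c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the formula in (b) holds for $|y|\le r_0$. Choose $r<r_0/2$ so small that at most one lift of any geodesic meets $[-r,r]$, that $\max_{|y|\le r}g_x'<\min_{|y|\ge r_0}g_x'$, and that
\[
(1+(1+p_-)t)^\alpha\ge(1+ct)(1+t)^{p_+}\qquad\text{for }0\le t\le\|a\|_\infty r^{p_-}.
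\]
The last choice is possible because $\alpha(1+p_-)>p_+$. Call a closed arc $I$ admissible if $0\notin I$ and $|I|\le\frac12$, and put
\[
\Omega(I)=|I|^\alpha\min\big(r,\dist(I,0)\big)^{-p_+}.
\]
For a large constant $A$, let $\mathcal C$ consist of the positive continuous $\psi$ such that $|\log\psi(y)-\log\psi(y')|\le A\,\Omega(I)$ whenever $y,y'$ are the endpoints of an admissible arc $I$. Joining $y$ to $\frac12$ through the points $2y,4y,\dots$ proves (1).

Let $\bar I$ be a lift under $g_x$ of an admissible arc $I$. It is also admissible. Put $u=\dist(\bar I,0)$. If $u\ge r$, we call $\bar I$ far. In that case $|\bar I|^\alpha\le\Omega(\bar I)\le\theta\,\Omega(I)$. If $u<r$, put $t=a(x)u^{p(x)}$. Then $\dist(I,0)\le u(1+t)$, and $g_x'\ge1+(1+p_-)t$ on $\bar I$. Hence
\[
\Omega(I)\ge(1+ct)\,\Omega(\bar I)\ge\Omega(\bar I)+c\,(\min a)\,|\bar I|^\alpha .
\]
The sum $\KK_x\psi$ has one term for each lift of $I$. If $A$ is large, these estimates show that the logarithm of each term differs by at most $A\,\Omega(I)$ at the two endpoints of $I$. For a far lift the bound is $\theta_1A\,\Omega(I)$, with $\theta_1<1$, and there is at least one far lift.

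By (1), we can choose $\delta$ so that $K=\delta\psi(\frac12)$ is at most $(1-\theta_1)e^{\varphi_2(x,y)}\psi(y)$ whenever $|y|\ge r$. Subtract $K$ from the term of one far lift. The function $t\mapsto\log(e^t-K)$ has derivative at most $1/\theta_1$ on the relevant range. So all terms still obey the bound $A\,\Omega(I)$, and so does their sum. Every point has a preimage outside $(-r,r)$, and the corresponding term exceeds $K$. This gives the positivity of $\psi'$ and the lower bound in (2).

It suffices to prove (3) at $y\ne0$ and for $x'$ near $x$. Paired preimages of $y$ under $g_x$ and $g_{x'}$ bound an admissible arc $I$ with $|I|\le C\dist(x,x')$. Suppose that the endpoint $u$ nearest to $0$ has $|u|<r$. Since the fiber maps do not contract,
\[
|I|\le|g_xu-g_{x'}u|\le C\dist(x,x')\,|u|^{1+p_-}\big|\log|u|\big| .
\]
In either case $\Omega(I)\le C\dist(x,x')^\alpha$, again because $\alpha(1+p_-)>p_+$. As $\varphi_2$ is H\"older, (3) follows.
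\end{proof}

\begin{proof}[Proof of necessity in case \textup{(b)}]
For small $t$, an orbit that starts with $|y|\le t$ stays in $\{|y|\le2t\}$ for at least $ct^{-p_-}$ steps. By \eqref{eq:omit} and $\LL_{\varphi_1}^*\mu=\mu$, the points that stay in $\{|y|\le r\}$ for $n$ steps have measure at most $e^{-c_0n}$. Thus $\mu\{|y|\le t\}\le C\exp(-ct^{-p_-})$, and $\exp(C|y|^{-\kappa})$ is $\mu$-integrable. By Lemma~\ref{lem:cone}(1), we can therefore choose $b$ satisfying \eqref{eq:conf} and
\begin{equation}\label{eq:tail}
\mu_b(\psi)\le C\psi(\tfrac12)\qquad\text{for all }\psi\in\mathcal C .
\end{equation}

Fix any $z\in X$ and write $z_k=f^kz$. Define $\psi_k\in\mathcal C$ and $K_k>0$ by
\[
\psi_0=\one,\qquad K_{k+1}=\delta\psi_k(\tfrac12),\qquad \psi_{k+1}=\KK_{z_k}\psi_k-K_{k+1}.
\]
Given $n$, take $x\in f^{-n}b$ that is $n$-close to $z$, and put $a_k=\mu_{f^kx}(\psi_k)$ for $k\le n$. By \eqref{eq:conf} and Lemma~\ref{lem:cone}(3), we have $a_k=e^{\eps_k}(K_{k+1}+a_{k+1})$ with $|\eps_k|\le C\theta^{n-k}$. Since $a_0=1$,
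\begin{equation}\label{eq:renewal}
1=\sum_{k=1}^ne^{E_k}K_k+e^{E_n}a_n,\qquad E_k=\sum_{i<k}\eps_i,\qquad |E_k|\le C\theta^{n-k}.
\end{equation}
The numbers $K_k$ do not depend on $n$. Letting $n\to\infty$ shows that $T_j:=1-\sum_{k\le j}K_k\ge0$ for all $j$. Also $a_n\le CK_{n+1}$ by \eqref{eq:tail}, so \eqref{eq:renewal} gives
\[
T_n\le C\sum_{k=1}^{n+1}\theta^{n+1-k}K_k .
\]

Let $1<\lambda<\theta^{-1/2}$ and $\Sigma=\sum_{k=1}^{M+1}\lambda^kK_k$. The last inequality gives $\sum_{n=0}^M\lambda^nT_n\le C_2\Sigma$, with $C_2$ independent of $\lambda$, $M$ and $z$. Since $K_k=T_{k-1}-T_k$, summation by parts gives
\[
\Sigma\le1+(\lambda-1)\sum_{n=0}^M\lambda^nT_n\le1+(\lambda-1)C_2\Sigma .
\]
Choose $\lambda$ with $(\lambda-1)C_2\le\frac12$. Then $\Sigma\le2$, so $K_n\le2\lambda^{-n}$ for all $n$.

Finally, let $u$ be the other endpoint of the lift of $[0,r/2]$ under $g_z^n$ that starts at $0$. By (E1) and Lemma~\ref{lem:cone},
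\[
e^{S_n\varphi_2(z,0)-o(n)}\le e^{S_n\varphi_2(z,u)}\le\psi_n(r/2)\le CK_{n+1}\le C\lambda^{-n}.
\]
Now \eqref{eq:compare} and Lemma~\ref{lem:inter} give \eqref{G}, and Lemma~\ref{lem:circle} gives \eqref{H}.
\end{proof}

\subsection{The Pressure Gap on the Total Space}
The next proposition completes the proof of Theorem~\ref{thm:B}. For smooth maps and potentials, compare \cite{BC}.

\begin{proposition}\label{prop:annealed}
Let $F$ be an intermittent circle skew product, and suppose that $P(\varphi)>P_0(\varphi)$. Then $\LL_\varphi$ has a spectral gap on $C^\alpha$, with a positive leading eigenfunction $h$ and a unique eigenmeasure $\nu$. The only equilibrium state is $h\nu$.
\end{proposition}

\begin{proof}
Regard $F$ as a skew product over a point, with fiber $X\times Y$, and let $\ell_n^F$ be the corresponding local Lipschitz constants. By Proposition~\ref{prop:mix} and Section~\ref{sec:eq}, it is enough to verify \eqref{G} for this system with some $s\ge\dim X+1$.

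Along two orbits $(x_k,y_k)$ and $(x_k',y_k')$, as their distance tends to zero,
\[
\dist(y_k,y_k')\le\big(\ell_1(x_k,y_k)+o(1)\big)\big(\dist(y_{k+1},y'_{k+1})+C\dist(x_k,x_k')\big).
\]
Iterating gives $\ell_n^F\le C\sum_{j=0}^n\gamma_f^{j-n}\ell_j$. Fix $0<\eps<P(\varphi)-P_0(\varphi)$. For large $s$, summing Lemma~\ref{lem:inter} over the base preimages gives $\LL_\varphi^j(\ell_j^s)\le Ce^{j(P_0(\varphi)+\eps)}$. By (E1) and (E2), the left side of \eqref{G} at time $n$ is at most
\[
e^{o(n)}\sum_{j=0}^n\gamma_f^{s(j-n)}e^{(n-j)P(\varphi)}e^{j(P_0(\varphi)+\eps)}\le e^{n(P(\varphi)-c)+o(n)}.
\]
Since $\min\LL_\varphi^n\one=e^{nP(\varphi)+o(n)}$, condition \eqref{G} holds for large $n$.
\end{proof}

\section{Generic Potentials}\label{sec:gen}

To prove Theorem~\ref{thm:C}, we perturb $\varphi$ over two points of a long base orbit. H\"older continuity of $\Phi$ for the perturbed potentials forces exponential decay of a fiber correlation, and this yields \eqref{eq:crit}.

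\subsection{Two Isolated Points on an Orbit}
The map $f$ has a fixed point $b$, because the inverse of its lift to the universal cover is a contraction. Let $\Gamma=\Lip(f)$. Fix a small $\delta>0$ such that the inverse branches of $f^k$ are defined and $\gamma_f^{-k}$-Lipschitz on balls of radius $\delta$, and such that distinct points with the same image under $f$ are more than $4\delta$ apart. Given $n$, put
\[
m=\lceil\sqrt n\,\rceil,\qquad N=n+m,\qquad r=(1-\gamma_f^{-1})\delta\Gamma^{-m}.
\]

\begin{lemma}\label{lem:orbit}
For large $n$ and any $z\in f^{-n}b$, there are $x'\in f^{-m}z$ and $e\in f^{-m}b\cap B(b,\delta)$ with the following property. Let $x$ be the image of $e$ under the inverse branch of $f^N$ that sends $b$ to $x'$. Then each of the distances
\[
\dist(f^kx,x),\ \dist(f^kx',x')\ \ (k\ge1),\qquad\dist(f^kx,e)\ \ (k\ne N),\qquad\dist(f^kx',e)\ \ (k\ge0)
\]
is at least $r$.
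\end{lemma}

\begin{proof}
Choose $x'$ and $e$ independently and uniformly. Each ranges over a $4\delta\Gamma^{-m}$-separated set with at least $c2^m$ elements. Only the values $k\le N+m$ matter. So it suffices to show that each condition fails with probability at most $C2^{-m}$.

For any $w\in X$ and $k\ge1$, at most one $v\in f^{-m}w$ has $\dist(f^kv,v)<r$. Indeed, for $i<m$ the point $f^iv$ must be the unique preimage of $f^{i+1}v$ within $\delta$ of $f^{i+k}v$. So $v$ is determined by downward induction on $i$. This handles the first two families of conditions, with $e$ fixed, and the third family for $k>N$.

Now fix $x'$. For $k<N$, the map $e\mapsto f^kx$ is $\gamma_f^{-1}$-Lipschitz. Two values of $e$ that violate the third condition would then be within $2r/(1-\gamma_f^{-1})=2\delta\Gamma^{-m}$ of each other, so there is at most one. Each condition in the last family also excludes at most one $e$.
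\end{proof}

Fix these choices for all large $n$ and all $z$. We have $\dist(x,x')\le\delta\gamma_f^{-N}<r/4$. Let $\xi_1,\xi_2\colon X\to[0,1]$ be $(4/r)$-Lipschitz functions that equal $1$ on the $r/4$-balls about $x$ and $e$, respectively, and vanish off the corresponding $r/2$-balls. On the forward orbits of $x$ and $x'$, the function $\xi_1$ is nonzero only at $x$ and $x'$, and $\xi_2$ is nonzero only at $e=f^Nx$.

Fix Lipschitz functions $v_1,v_2\colon Y\to[0,1]$ with disjoint supports avoiding $0$, each equal to $1$ on some arc. For a lift $I$ of the loop $[0,1]$ under $g_x^N$, put $u_I=\one_I\cdot v_1\circ g_x^N$. Let $\mathcal D$ be the set of all functions
\[
\psi_{t,t'}=\xi_1\log(1+tu_I)+\xi_2\log(1+t'v_2)
\]
on $X\times Y$, as $n$, $z$, $I$ and the rational numbers $t,t'\in[0,1]$ vary. The set $\mathcal D$ is countable, contains $0$, and does not depend on the potential.

\subsection{Proof of Theorem~\ref{thm:C}}
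The set $\mathcal G$ defined by \eqref{H} is open, and $\Phi$ is H\"older for each potential in it by Theorem~\ref{thm:A}. Let $E_j$ be the set of $\varphi\in C^\alpha\setminus\mathcal G$ for which, on the countable set $\bigcup_nf^{-n}b$, the limit \eqref{eq:Phi} exists and satisfies $|\Phi(x)-\Phi(x')|\le j\dist(x,x')^{1/j}$. This is a Borel set, and we must show that it is meager.

If it is not, then it is residual in some ball. Since $\mathcal D$ is countable, there are then $\varphi\in E_j$ and $\eps>0$ such that $\varphi+\psi\in E_j$ for all $\psi\in\mathcal D$ with $\|\psi\|_\alpha<\eps$. We will show that $\varphi\in\mathcal G$, which is a contradiction.

Let $\nu_b$ be a limit point of the normalized measures $(\LL_b^k)^*\sigma$. Fix a large $n$, a point $z\in f^{-n}b$, and $y\in Y$. Let $x,x',e$ be as above, and let $I$ be a lift containing $y$. Let $\sigma_e$ be the normalization of $(\LL_e^m)^*\nu_b$. Every point has a $g_e^m$-preimage at which $v_i=1$. Hence $\sigma_e(v_i)\ge e^{-Cm}=e^{-o(n)}$ for $i=1,2$.

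Suppose that $\|\psi_{t,t'}\|_\alpha<\eps$, and let $\Phi_{t,t'}$ be the limit \eqref{eq:Phi} for $\varphi+\psi_{t,t'}$. The perturbation vanishes over $b$. Passing to the subsequence that defines $\nu_b$, we obtain
\[
e^{\Phi_{t,t'}(x)}=\frac{\sigma_e\big((1+t'v_2)\,\LL_x^N(1+tu_I)\big)}{\sigma_e\big((1+t'v_2)\,\LL_{fx}^{N-1}\one\big)},
\]
where the operators are those of $\varphi$. On the other hand, $\Phi_{t,t'}(x')$ does not depend on $t'$.

By (E1), $\ell_N(x,y)=e^{o(n)}|I|$, and the Lipschitz norm of $u_I$ is at most $e^{o(n)}/\ell_N(x,y)$. Also $r=e^{-o(n)}$. So we can choose $t\ge e^{-o(n)}\ell_N(x,y)$ and $t'\ge e^{-o(n)}$ such that $\psi_{t,t'}$, $\psi_{t,0}$ and $\psi_{0,t'}$ all have norm less than $\eps$. The function $\Phi_{t,t'}-\Phi_{t,0}-\Phi_{0,t'}+\Phi_{0,0}$ vanishes at $x'$. Its absolute value at $x$ is therefore at most $4j\dist(x,x')^{1/j}\le C\theta^n$. Since $v_2\,\LL_x^Nu_I=0$, its value at $x$ is
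\[
\log\frac{1+U+U'}{(1+U)(1+U')}\le-\frac{UU'}4,\qquad U=t\,\frac{\sigma_e(\LL_x^Nu_I)}{\sigma_e(\LL_x^N\one)},\quad U'=t'\,\frac{\sigma_e(v_2\LL_x^N\one)}{\sigma_e(\LL_x^N\one)},
\]
where $U,U'\in[0,1]$. By (E1), $U\ge t\,e^{S_N\varphi(x,y)-o(n)}/m_N(x)$ and $U'\ge e^{-o(n)}$. Therefore
\[
e^{S_N\varphi(x,y)}\ell_N(x,y)\le\theta^ne^{o(n)}m_N(x)\qquad\text{for all }y\in Y .
\]
Dropping the first $m$ iterates costs a factor $e^{O(m)}=e^{o(n)}$. Every point of $X$ is $n$-close to $f^mx$ for a suitable choice of $z$. So \eqref{eq:crit} holds with $t=1$, and Lemma~\ref{lem:circle} gives $\varphi\in\mathcal G$. \qed

\section{Optimal Bounds on the Oscillation}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(1) Choose $s\ge\dim Y$ so that $e^V(q+(d-q)\gamma^{-s})<d$. Then \eqref{eq:onestep} holds for $L$ close to $1$.

(2) We have $\varphi(x,y)+\log d\ge\varphi(x,0)$ everywhere, with a margin of $\frac12\log d$ when $y$ lies in some neighborhood $U$ of $0$. By (E1), there is $k_0$ such that every point has a preimage in $U$ under every $g_x^{k_0}$. So at each time $k\le n-k_0$, a proportion at least $d^{-k_0}$ of the backward orbits of $y$ lie in $U$. Jensen's inequality gives
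\[
\log\LL_x^n\one(y)\ge n\log d+d^{-n}\sum_{\bar y\in(g_x^n)^{-1}y}S_n\varphi(x,\bar y)\ge S_n\varphi(x,0)+c(n-k_0),
\]
and Lemma~\ref{lem:inter} applies.

(3) This map is intermittent. The right inverse branch of $g_x$ on $[0,1]$ fixes $1$ and contracts by a uniform factor $\theta$. Hence a backward orbit that uses the left branch $j$ times satisfies $\sum_{k<n}(1-y_k)^\alpha\le(j+1)/(1-\theta^\alpha)$. Since $\varphi(x,1)=\varphi(x,0)$, its Birkhoff sum is at least $S_n\varphi(x,0)-C(j+1)$. Summing over all branches gives
\[
m_n(x)\ge e^{-C}(1+e^{-C})^ne^{S_n\varphi(x,0)},
\]
and Lemma~\ref{lem:inter} applies again.

We turn to optimality. Let $f$ be the doubling map. Let $g$ be a $C^\infty$ circle map of degree $d$ with $g(y)=y+y^3$ near $0$ and $g'(y)>1$ for $y\ne0$. Choose $r>0$ so small that this formula holds on $[-r,r]$, that $g$ is injective there, and that $2r^2\le t-\log d$. Take a smooth function $\chi$ with $\chi(0)=0$ and $\min(1,4|y|^2/r^2)\le\chi\le1$. Take a smooth function $0\le\xi\le1$, supported in $(-\frac14,\frac14)$, with $\xi(0)=1$. Put
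\[
\varphi(x,y)=-t\,\xi(x)\chi(y).
\]
Then $\osc\varphi=t$ and $P_0(\varphi)=\log2$. Every $x$ has a preimage at which $\xi=0$, so $\LL_\varphi\one\ge d(1+e^{-t})>2$. By Proposition~\ref{prop:annealed}, there is a spectral gap and a unique equilibrium state.

We show that \eqref{H} fails at the fixed point $x=0$. Put $\psi(y)=\max(1,r^2/|y|^2)$ for $y\ne0$. We claim that $\LL_0\psi\le\psi$. If $y$ has no preimage in $(-r,r)$, then $\LL_0\psi(y)=de^{-t}\le1$. Otherwise $y=u+u^3$ for exactly one $u\in(-r,r)$. In that case $\psi(u)\le e^{2u^2}\psi(y)$, $u^2\le r^2\chi(u)$, and $\chi(u)\psi(y)\ge1$. Hence
\[
\LL_0\psi(y)\le d^{-\chi(u)}\psi(y)+\frac{d-1}d\le\psi(y)-\frac{d-1}{d}\big(\chi(u)\psi(y)-1\big)\le\psi(y),
\]
where we used the convexity of $v\mapsto d^{-v}$ on $[0,1]$. Thus $\LL_0^n\one(\frac12)\le\psi(\frac12)=1=e^{S_n\varphi(0,0)}$ for every $n$. So \eqref{H} fails, and Theorem~\ref{thm:B} shows that $\hat\mu$ is not the equilibrium state of a H\"older potential.
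\end{proof}

For $q\ge2$, multiply the fiber in this example by the circle map $y'\mapsto qy'$. The resulting system satisfies (A) with this $q$ and $L=1$, and it has the same transverse measure. So the constant $\log(d/q)$ in Theorem~\ref{thm:D}(1) is optimal whenever $q$ divides $d$.

Our last example shows that Theorem~\ref{thm:B} needs some hypothesis such as (a) or (b), and that the meager set in Theorem~\ref{thm:C} can be nonempty.

\begin{example}\label{ex:srb}
Let $f$ be the doubling map, and put
\[
g_x(y)=2y-\frac1{2\pi}\cos^2(\pi x)\sin(2\pi y),\qquad\varphi(x,y)=-\log g_x'(y).
\]
This is an intermittent circle skew product, and $g_x'(y)=1$ only at $(0,0)$. Every $\LL_x^*$ fixes Lebesgue measure. So $\Phi=0$ when $\sigma$ is Lebesgue measure, and $P(\varphi)=\log2>P_0(\varphi)$. By Proposition~\ref{prop:annealed}, there is a spectral gap and the equilibrium state is absolutely continuous. Its transverse measure is therefore Lebesgue measure. However, $m_n(0)\le1=e^{S_n\varphi(0,0)}$ for every $n$, so \eqref{H} fails.
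\end{example}

\end{document}
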